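\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\GL}{\mathrm{GL}}

\title[Vanishing sums of powers and Waring's problem]{Vanishing sums of powers and Waring's problem for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

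\begin{document}

\begin{abstract}
The conjecture of Heilbronn and Hurwitz on Waring's problem for entire functions and polynomials is disproved for every exponent $n\ge 6$ by deforming vanishing sums of powers. In the same way the maximal rank with respect to $n$th powers of forms of a fixed degree $d\ge 2$ is shown to be asymptotic to the generic rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the number of $n$th powers needed to represent a complex polynomial or an entire function. We construct short linear relations among $n$th powers of quadratic polynomials, and show that every polynomial of degree at most $2n$ can be obtained from such a relation by perturbation, rescaling and a projective change of variable. The upper bound in Waring's problem for polynomials and entire functions then drops from $n$, which was conjectured to be the exact value, to $\frac23 n+O(n^{0.525})$. A second family of relations, available in any number of variables, shows that for high powers of nonlinear forms the factor $2$ in the Blekherman--Teitler inequality between maximal and generic rank can be replaced by $1+o(1)$.

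For $n\ge 2$ let $W_P(n)$ be the least $k$ such that every polynomial in $\CC[z]$ is a sum of $k$ $n$th powers of polynomials, and define $W_E(n)$ in the same way for entire functions. Any function can be substituted for the variable, so in both cases the question is for which $k$ the equation
\[f_1(z)^n+\ldots+f_k(z)^n=z\]
has a solution. The identity
\begin{equation}\label{classical}
z=\frac1{n^2}\sum_{\omega^n=1}\omega^{-1}(1+\omega z)^n
\end{equation}
gives $W_E(n)\le W_P(n)\le n$. In 1967 Heilbronn asked for the value of $W_E(n)$ in Hayman's problem collection \cite[Problem 2.26]{hayman}. The expected answer, attributed to Heilbronn for entire functions and to S.~Hurwitz for polynomials (see \cite{ns,kim}), was that \eqref{classical} cannot be shortened:

\begin{conjecture}[\textbf{Heilbronn--Hurwitz conjecture}]\label{conjhh}
$W_E(n)=W_P(n)=n$ for all $n\ge 2$.
\end{conjecture}

This is true for $n=2,3$, and for every $n$ one needs $n$ terms if the $f_i$ are required to be linear. Wronskian arguments of Newman and Slater \cite{ns} for polynomials, and of Hayman \cite{hayman2} for entire functions, show that a solution must satisfy $k^2-k\ge n$. For the companion equation with $1$ in place of $z$ and nonconstant $f_i$, a construction of Molluzzo and Newman--Slater requires only about $2\sqrt n$ terms. For $z$ itself we know of no earlier improvement of \eqref{classical}. An account of both equations can be found in the survey \cite{gh}.

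A homogeneous version of the problem was introduced by Fr\"oberg, Ottaviani and Shapiro \cite{fos}. Let $S_d$ be the space of complex forms of degree $d$ in $x_0,\ldots,x_m$. The \emph{rank} $\rk_n(F)$ of $F\in S_{dn}$ is the least $k$ such that $F=q_1^n+\ldots+q_k^n$ with $q_i\in S_d$. Its maximal and generic values satisfy
\begin{equation}\label{count}
\rmax(m,d,n)\ \ge\ \rgen(m,d,n)\ \ge\ \binom{dn+m}{m}\Big/\binom{d+m}{m}
\end{equation}
by a count of parameters. For binary forms $\rgen(1,d,n)=\lceil (dn+1)/(d+1)\rceil$; see the paper of Lundqvist, Oneto, Reznick and Shapiro \cite{lors}, where the following is proposed for the maximal rank and verified for $(d,n)=(2,3)$.

\begin{conjecture}[\textbf{Lundqvist--Oneto--Reznick--Shapiro conjecture, 2019}]\label{conjlors}
$\rmax(1,d,n)=n$ for all $d\ge1$ and $n\ge 2$.
\end{conjecture}

We prove that both conjectures are false.

\begin{theorem}[\textbf{Waring's problem with fewer than $n$ powers}]\label{mainone}
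For every $n\ge 6$ we have $W_E(n)\le W_P(n)\le n-1$. Moreover $W_P(n)\le p$ for every prime $p\ge (2n+4)/3$, and hence
\[W_E(n)\le W_P(n)\le \tfrac23 n+O(n^{0.525}).\]
\end{theorem}

Apart from the case $n=6$ this is a consequence of the next statement.

\begin{theorem}[\textbf{Powers of binary quadratic forms}]\label{maintwo}
For every $n\ge 7$ we have $\rmax(1,2,n)\le n-1$. If $p$ is a prime with $(2n+4)/3\le p<n$ then
\[(2n+1)/3\ \le\ \rmax(1,2,n)\ \le\ p.\]
\end{theorem}

In particular the maximal rank exceeds the generic rank by at most one whenever $\lceil (2n+4)/3\rceil$ is a prime smaller than $n$. To first order the same behaviour occurs for all nonlinear forms.

\begin{theorem}[\textbf{Asymptotic maximal rank}]\label{mainthree}
Fix $m\ge 1$ and $d\ge 2$. Then, as $n\to\infty$,
\[\rmax(m,d,n)=(1+o(1))\binom{dn+m}{m}\Big/\binom{d+m}{m}.\]
In particular $\rmax(1,d,n)\sim \frac{d}{d+1}\,n$.
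\end{theorem}

The hypothesis $d\ge 2$ cannot be dropped, since $\rmax(1,1,n)=n$ is about twice the generic rank. Theorem \ref{mainthree} is sharp by \eqref{count}, but it gives no lower bound for $W_P(n)$. We do not determine the order of growth of $W_P(n)$ or $W_E(n)$, and we do not decide Conjecture \ref{conjhh} for $n=4,5$.

Upper bounds for these ranks which hold for every form have mainly come from two sources.
\begin{enumerate}
\item Averaging over roots of unity as in \eqref{classical} expresses a product $g^{n-1}h$ as a sum of $n$ powers. This uses linear forms in $g$ and $h$, and for these $n$ terms are necessary.
\item Every form is a sum of two generic forms, so $\rmax\le 2\rgen$, as observed by Blekherman and Teitler \cite{bt}. For binary forms this bound is larger than $n$, so it says nothing about Conjecture \ref{conjhh}.
\end{enumerate}

We start instead from the elementary principle that a homogeneous polynomial map which is a submersion at one of its zeros is surjective; for a quadratic form this is the classical fact that a nondegenerate isotropic form represents everything. The task is therefore to find a relation $q_1^n+\ldots+q_k^n=0$ whose first order deformations fill, or nearly fill, the space $S_{dn}$, with $k$ close to the bound \eqref{count}.

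For binary quadratic forms the relation is obtained by averaging $(1+cz+z^2)^n$ over roots of unity. Relations of this kind are due to Reznick \cite{rez1,rez2}, who used them to exhibit small linearly dependent sets of powers. Our contribution is the analysis of their deformations. The parameter $c$ must be a zero of a certain polynomial, and at this zero a large number of $3\times 3$ determinants must not vanish. We arrange this by choosing a zero which is $p$-adically large.

For general $m$ and $d$ we have no explicit relation. We show that as $n\to\infty$ suitable $n$th powers are approximated, coefficient by coefficient, by exponentials of polynomials of degree at most $d$. Quadratic Gauss sums provide relations among these exponentials, which can then be corrected to exact relations among powers. It is here that $d\ge 2$ is needed.

The sections are arranged as follows. Notation is fixed in \S\ref{sec:powers}, and the passage from relations to bounds on the rank is made in \S\ref{sec:reduction}. The quadratic relations and their deformations are studied in \S\ref{sec:quadratic}, which also treats five small exponents by hand. Theorems \ref{mainone} and \ref{maintwo} are proved in \S\ref{sec:prooftwo}. The exponential approximation is set up in \S\ref{sec:model} and used in \S\ref{sec:proofthree} to prove Theorem \ref{mainthree}.

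\section{Sums of powers}\label{sec:powers}

\subsection{Forms and polynomials}
Setting $x_0=1$ identifies $S_d$ with the space of polynomials of degree at most $d$ in $z=(z_1,\ldots,z_m)$. We write $F=\sum_j F_jz^j$, where $j\in\ZZ_{\ge0}^m$ and $|j|=j_1+\ldots+j_m\le d$. Nonzero scalars are $n$th powers, so the rank is unchanged by them, and it is also unchanged by the action of $\GL(m+1)$. In particular, if $m=1$ and $\ell_1,\ell_2$ are independent linear forms, then
\begin{equation}\label{waringrank}
W_E(n)\le W_P(n)\le \rk_n(x_1x_0^{2n-1})=\rk_n(\ell_1\ell_2^{2n-1})\le\rmax(1,2,n).
\end{equation}

\subsection{Averaging over roots of unity}
Let $\mu_a$ be the group of $a$th roots of unity, and let $\omega\in\mu_a^m$ act by $F(z)\mapsto F(\omega z)=F(\omega_1z_1,\ldots,\omega_mz_m)$. For a residue class $\rho\in(\ZZ/a)^m$ put
\[\pi_\rho F=\sum_{j\equiv\rho}F_jz^j=a^{-m}\sum_{\omega\in\mu_a^m}\omega^{-\rho}F(\omega z).\]
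Conversely $F(\omega z)=\sum_\rho\omega^\rho\pi_\rho F$. Hence for any linear subspace $V\subseteq S_{dn}$
\begin{equation}\label{isotypic}
\mathrm{Span}\{F(\omega z):F\in V,\ \omega\in\mu_a^m\}=\bigoplus_\rho\pi_\rho V .
\end{equation}

\section{Reducing rank to vanishing sums}\label{sec:reduction}

Let $\sigma:(S_d)^k\to S_{dn}$ be the map $\sigma(q_1,\ldots,q_k)=q_1^n+\ldots+q_k^n$.

\begin{definition}
A \emph{vanishing sum} of length $k$ is a point $\bq\in(S_d)^k$ with $\sigma(\bq)=0$. Its \emph{tangent span} is the image
\[T(\bq)=q_1^{n-1}S_d+\ldots+q_k^{n-1}S_d\subseteq S_{dn}\]
of the derivative $D\sigma_{\bq}$.
\end{definition}

The tangent spans of our explicit examples will have codimension one or two. We compensate for this by letting the form to be represented move in a family.

\begin{proposition}\label{criterion}
Let $\bq$ be a vanishing sum of length $k$, let $\Omega\subseteq\CC^h$ be open and let $G:\Omega\to S_{dn}$ be holomorphic. Suppose that the induced map $\Omega\to S_{dn}/T(\bq)$ has a zero at which it is a submersion. Then $\rk_n(G(w))\le k$ for some $w\in\Omega$. In particular, if $T(\bq)=S_{dn}$ then $\rmax(m,d,n)\le k$.
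\end{proposition}

\begin{proof}
Since $\sigma(\bq)=0$, the map
\[\Psi(t,\bu,w)=t^{-1}\sigma(\bq+t\bu)-G(w)\]
extends holomorphically to $\CC\times(S_d)^k\times\Omega$, with $\Psi(0,\bu,w)=D\sigma_{\bq}(\bu)-G(w)$. By hypothesis it has a zero $(0,\bu_0,w_0)$ at which its derivative with respect to $(\bu,w)$ is surjective. The implicit function theorem gives a zero $(t,\bu,w)$ with $t\ne0$, and then $G(w)=\sigma(t^{-1/n}(\bq+t\bu))$. For the last assertion take $G$ to be an arbitrary constant map.
\end{proof}

\begin{remark}
Take $\rgen$ generic forms $q_i$ together with the forms $\zeta q_i$, where $\zeta^n=-1$. This is a vanishing sum with full tangent span, and Proposition \ref{criterion} returns the inequality $\rmax\le2\rgen$ of \cite{bt}. Half of its terms add nothing to the tangent span, and it is this loss that we have to avoid.
\end{remark}

\section{Vanishing sums of binary quadratic forms}\label{sec:quadratic}

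In this section and the next $m=1$ and $d=2$. Put
\[q_c=1+cz+z^2,\qquad q_c^n=\sum_{j=0}^{2n}P_j(c)z^j.\]
Then $P_j=P_{2n-j}$, and the multinomial theorem gives
\begin{equation}\label{multinomial}
P_j(c)=\sum_{0\le i\le j/2}\frac{n!}{(n-j+i)!\,(j-2i)!\,i!}\,c^{j-2i}\qquad(0\le j\le n).
\end{equation}
Fix an integer $K$ with $n/2<K\le n-2$.

\begin{definition}
We call $c\in\CC^*$ \emph{admissible} if it is a simple zero of $P_{n-K}$ and $P_j(c)\ne0$ for all $0\le j\le 2n$ with $j\ne n\pm K$. For these $j$ we then put
\[M_j=cP_j'(c)/P_j(c),\qquad\text{so that } M_j=M_{2n-j}.\]
\end{definition}

Let $c$ be admissible. The only exponents in $[0,2n]$ congruent to $n$ modulo $K$ are $n$ and $n\pm K$, and $P_{n-K}(c)=P_{n+K}(c)=0$. Therefore (cf.\ \cite{rez1,rez2})
\begin{equation}\label{relation}
\sum_{\omega\in\mu_K}(\omega^{-1}+cz+\omega z^2)^n-KP_n(c)z^n=0.
\end{equation}
As $P_n(c)\neq 0$, the last term is the $n$th power of a nonzero multiple of $z\in S_2$. Thus \eqref{relation} is a vanishing sum of length $K+1$, and we denote its tangent span by $T$. By \eqref{isotypic}
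\[T=\bigoplus_{\rho\in\ZZ/K}T_\rho,\qquad T_\rho=\pi_\rho\left(q_c^{n-1}S_2+z^{n-1}S_2\right)\subseteq\CC^{J_\rho},\]
where $J_\rho=\{0\le j\le 2n:j\equiv\rho \bmod K\}$.

\begin{lemma}\label{classes}
Let $c$ be admissible.
\begin{enumerate}[(i)]
\item $T_\rho$ is spanned by the three vectors
\[(P_j(c))_{j\in J_\rho},\qquad (jP_j(c))_{j\in J_\rho},\qquad (cP'_j(c))_{j\in J_\rho}\]
and those of the monomials $z^{n-1},z^n,z^{n+1}$ whose exponent lies in $J_\rho$.
\item If $\rho\equiv n$ then $T_\rho$ is spanned by $z^n$ and $z^{n-K}+z^{n+K}$.
\item If $|J_\rho|\le2$ then $T_\rho=\CC^{J_\rho}$.
\item If $J_\rho=\{j-K,j,j+K\}$ with $j\ne n$ then $T_\rho=\CC^{J_\rho}$, provided that $j=n\pm1$ or $M_{j-K}-2M_j+M_{j+K}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials $q_c$, $z\partial_zq_c=cz+2z^2$ and $c\partial_cq_c=cz$ form a basis of $S_2$. Hence $q_c^{n-1}S_2$ is spanned by $q_c^n$, $z\partial_z(q_c^n)$ and $c\partial_c(q_c^n)$, which gives (i). Part (ii) follows, because $c$ is a simple zero of $P_{n-K}=P_{n+K}$.

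In every other class all the $P_j(c)$ are nonzero, and after rescaling the coordinates the three vectors become $(1)$, $(j)$ and $(M_j)$. The first two are independent on any pair of coordinates. This proves (iii), and also (iv) when $j=n\pm1$, since then $z^j\in T_\rho$. Finally, on the coordinates $j-K,j,j+K$ the three vectors have determinant $K(M_{j-K}-2M_j+M_{j+K})$.
\end{proof}

\begin{proposition}\label{quadraticbound}
Suppose that $3K\ge2n+1$ and that there is an admissible $c$ for which
\[\Delta_u:=M_{n+u-K}-2M_{n+u}+M_{n+u+K}\ne0\qquad\text{for } 2\le u\le n-K.\]
Then $\rmax(1,2,n)\le K+1$.
\end{proposition}

\begin{proof}
Each $J_\rho$ has at most three elements, and if it has three then the middle one is $n+u$ with $|u|\le n-K$. The second difference in Lemma \ref{classes}(iv) is the same for $u$ and $-u$. The lemma therefore shows that $T$ is the hyperplane
\[T=\{F\in S_{2n}:F_{n-K}=F_{n+K}\}.\]
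Let $F\in S_{2n}$ be nonzero. Its $\GL(2)$-orbit is an irreducible variety, and it spans the irreducible representation $S_{2n}$. So after a change of coordinates we may assume that $F_{n-K}F_{n+K}\ne0$. Consider the family $G(w)=F(wz)$ with $w\in\CC^*$, all of whose members have the same rank as $F$. The induced map to $S_{2n}/T\cong\CC$ is
\[w\mapsto w^{n-K}(w^{2K}F_{n+K}-F_{n-K}),\]
which has a simple zero in $\CC^*$. By Proposition \ref{criterion}, $\rk_n(F)\le K+1$.
\end{proof}

Before choosing $c$ in general we work through the exponents which the general choice will miss. In all of them we take $K=n-2$. Since $P_2=n+\binom n2c^2$, the number $c$ is a simple zero of $P_{n-K}$ when
\[x:=c^{-2}=-(n-1)/2.\]

\subsection{The exponents $7,9,10$ and $11$}\label{subsec:small}
Here $3K\ge2n+1$. Let $A_j=c^{-j}P_j(c)$, which is the coefficient of $z^j$ in $(1+z+xz^2)^n$, and let $B_j$ be the coefficient of $z^j$ in $(1+z+xz^2)^{n-1}$. Starting from $A_0=B_0=1$, with terms of negative index equal to zero, we have
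\begin{gather*}
(j+1)A_{j+1}=(n-j)A_j+x(2n-j+1)A_{j-1},\\
B_j=A_j-B_{j-1}-xB_{j-2},\qquad M_j=nB_{j-1}/A_j .
\end{gather*}
Thus $A_1=n$ and $A_2=0$, and the remaining values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
n& A_3,\ldots,A_n\\ \hline
7&-91,\ -91,\ 546,\ 637,\ -2015\\
9&-204,\ -306,\ 2142,\ 4284,\ -14076,\ -29223,\ 65569\\
10&-285,\ -\frac{1995}4,\ 3762,\ 9120,\ -31065,\ -\frac{667755}8,\ \frac{733495}4,\ 469072\\
11&-385,\ -770,\ 6237,\ 17787,\ -63030,\ -209385,\ 455455,\\
  &1556786,\ -2549799
\end{array}
\]
None of them is zero, so $c$ is admissible. Since $M_{2n}=M_0=0$, the only condition left in Proposition \ref{quadraticbound} is $\Delta_2=M_4-2M_{n-2}\ne0$. It can be read off from the values
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
n&7&9&10&11\\ \hline
B_3&-70&-168&-240&-330\\
B_{n-3}&-30&2044&-22644&-109155\\
M_4&\frac{70}{13}&\frac{84}{17}&\frac{640}{133}&\frac{33}{7}\\
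M_{n-2}&-\frac5{13}&-\frac{511}{391}&\frac{40256}{14839}&-\frac{21831}{8281}
\end{array}
\]
Indeed $M_4$ and $M_{n-2}$ have opposite signs except when $n=10$, where $M_4<5<2M_8$. Hence $\rmax(1,2,n)\le n-1$ for $n=7,9,10,11$.

\subsection{The exponent $6$}\label{subsec:six}
Now $K=4$ and $c^2=-2/5$. One residue class has four elements, so we apply Proposition \ref{criterion} directly. From \eqref{multinomial}
\[(P_0,\ldots,P_6)(c)=\left(1,\ 6c,\ 0,\ 22c,\ -\tfrac{33}5,\ \tfrac{924}{25}c,\ -\tfrac{1408}{125}\right),\qquad cP_4'(c)=-\tfrac{48}5,\]
so $c$ is admissible. By Lemma \ref{classes}(iv) the classes $\{1,5,9\}$ and $\{3,7,11\}$ impose no condition on $T$. By Lemma \ref{classes}(i) the space $T_0$ is spanned, in the coordinates $0,4,8,12$, by
\[(1,0,0,1),\qquad(0,1,1,0),\qquad\left(3,-\tfrac{33}5,\tfrac{33}5,-3\right).\]
Together with Lemma \ref{classes}(ii) this shows that $T$ is defined by
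\begin{equation}\label{sixeq}
F_{10}-F_2=0,\qquad 5(F_8-F_4)+11(F_{12}-F_0)=0.
\end{equation}
For $(s,\theta)\in\CC^2$ put $\alpha=\exp(\theta/2)$ and
\[G(s,\theta)=\alpha^{-6}\bigl((s-6)+(s+6)\alpha z\bigr)(1+\alpha z)^{11}=\sum_{j=0}^{12}\binom{12}j\alpha^{j-6}(s+j-6)z^j.\]
Every member of this family has the form $\ell_1\ell_2^{11}$ with $\ell_1,\ell_2$ independent. With $E_\nu=s\sinh\nu\theta+2\nu\cosh\nu\theta$, the two linear forms \eqref{sixeq} evaluated on $G$ are nonzero constant multiples of
\[E_2\qquad\text{and}\qquad 225E_1+E_3.\]
Where $\sinh2\theta\ne0$ we have $\partial_sE_2\ne0$, and $E_2$ vanishes exactly when $s=-4\coth2\theta$. Writing $y=\sinh^2\theta$, along this curve
\[E_1=-\frac{2y}{\cosh\theta},\qquad E_3=\frac{8y^2+10y}{\cosh\theta},\qquad 225E_1+E_3=\frac{8y(y-55)}{\cosh\theta}.\]
At a point with $y=55$ we have $dy/d\theta=\sinh2\theta\ne0$, so the last function has a simple zero. Thus the induced map $\CC^2\to S_{12}/T$ is a submersion at one of its zeros. Proposition \ref{criterion} and \eqref{waringrank} give $W_P(6)\le5$.

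\section{Proof of Theorems \ref{mainone} and \ref{maintwo}}\label{sec:prooftwo}

\subsection{A $p$-adic choice of the parameter}
Let $p$ be a prime with $(2n+4)/3\le p<n$, and put
\[K=p-1,\qquad j_0=n-K.\]
Then $n/2<K\le n-2$ and $3K\ge2n+1$. Moreover $p$ is odd, $n<2p$, and
\begin{equation}\label{jzero}
2\le j_0\le(n-1)/3<p-1.
\end{equation}
For $0\le j\le n$ we rewrite \eqref{multinomial} as $P_j(c)=\binom njc^jR_j(c^{-2})$, where
\[R_j(x)=\sum_{0\le i\le j/2}\frac{j!}{(j-2i)!\,i!}\cdot\frac{x^i}{(n-j+1)(n-j+2)\cdots(n-j+i)}.\]

\begin{lemma}\label{reduction}
The polynomials $R_j(py)$ have $p$-integral coefficients, and modulo $p$
\[R_j(py)\equiv\begin{cases}1+j_0(j_0-1)y&\text{if } j=j_0,\\ 1&\text{if } j\ne j_0.\end{cases}\]
\end{lemma}

\begin{proof}
The factor $j!/((j-2i)!\,i!)$ is an integer. The other denominator is a product of distinct integers in $[1,n]$, and $n<2p$, so it is not divisible by $p^2$. The coefficient of $y^i$ in $R_j(py)$ is therefore divisible by $p$ when $i\ge2$. The coefficient of $y$ is $pj(j-1)/(n-j+1)$. It is divisible by $p$ unless $n-j+1=p$, that is, unless $j=j_0$.
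\end{proof}

\begin{proposition}\label{padic}
There is an admissible $c$ such that $\Delta_u\ne0$ for $2\le u\le j_0$.
\end{proposition}

\begin{proof}
By \eqref{jzero} the integer $j_0(j_0-1)$ is prime to $p$. Hensel's lemma gives a simple zero $y_0\in\ZZ_p^*$ of $R_{j_0}(py)$. Then $\xi=py_0$ is a nonzero algebraic number and a simple zero of $R_{j_0}$. For $j\ne j_0$ Lemma \ref{reduction} gives
\[R_j(\xi)\equiv1,\qquad \xi R_j'(\xi)\equiv0\pmod{p\ZZ_p}.\]
Embed the field $\QQ(\xi)\subseteq\QQ_p$ in $\CC$ and choose $c\in\CC$ with $c^{-2}=\xi$. Then $c$ is admissible. For $j\le n$ with $j\neq j_0$ the number $M_j=j-2\xi R_j'(\xi)/R_j(\xi)$ belongs to $\QQ(\xi)$, so it can also be regarded as an element of $\QQ_p$. Using $M_j=M_{2n-j}$ we find that
\[M_j\equiv n-|n-j|\pmod{p\ZZ_p}\qquad\text{for all } j\ne n\pm K.\]
If $2\le u\le j_0$ then $u<K$, and so
\[\Delta_u\equiv-(K-u)+2u-(K+u)=2(u-K)\equiv2(u+1)\pmod{p\ZZ_p}.\]
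This residue is nonzero, because $p$ is odd and $0<u+1<p$ by \eqref{jzero}.
\end{proof}

\subsection{Choosing the prime}
Propositions \ref{quadraticbound} and \ref{padic} give $\rmax(1,2,n)\le p$, and the lower bound in Theorem \ref{maintwo} is \eqref{count}. It remains to see for which $n$ a suitable prime exists. A prime $p$ serves for $p<n\le(3p-4)/2$, so the primes $7,11,13,17,23,31$ cover $n=8$ and all $n$ from $12$ to $44$. By a theorem of Nagura \cite{nagura} there is a prime between $t$ and $6t/5$ whenever $t\ge25$. For $n\ge36$ we take $t=(2n+4)/3$, which satisfies $t\ge 25$ and $6t/5<n$. The exponents $7,9,10,11$ were treated in \S\ref{subsec:small}, so Theorem \ref{maintwo} is proved.

By \eqref{waringrank} and \S\ref{subsec:six} we obtain $W_P(n)\le n-1$ for all $n\ge6$. We also obtain $W_P(n)\le p$ for every prime $p\ge(2n+4)/3$, the case $p\ge n$ being covered by \eqref{classical}. Finally, Baker, Harman and Pintz \cite{bhp} proved that $[t-t^{0.525},t]$ contains a prime for all large $t$, so the least such $p$ is $\frac23n+O(n^{0.525})$. This proves Theorem \ref{mainone}. \qed

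\section{An exponential model for high powers}\label{sec:model}

We return to arbitrary $m\ge1$ and $d\ge2$, which are fixed from now on, and put $N=dn$.

\subsection{Normalised coefficients}
Let $\ell=x_0+\ldots+x_m$. For a form $F$ of degree $h$ and $|j|\le h$ define
\[\langle F\rangle_j=F_j/(\ell^h)_j,\qquad\|F\|=\max_j|\langle F\rangle_j|.\]
The inequality $\|F\|\le C$ says that $F$ is majorised coefficientwise by $C\ell^h$, so $\|FG\|\le\|F\|\,\|G\|$. Let $\calp$ be the space of polynomials of degree at most $d$ in $y=(y_1,\ldots,y_m)$. We use the linear isomorphism
\[S_d\to\calp,\qquad u\mapsto\tilde u(y)=u(1-y_1-\ldots-y_m,y_1,\ldots,y_m).\]

\begin{lemma}\label{approx}
As $n\to\infty$, uniformly for $|j|\le N$ and for $u,v$ in bounded subsets of $S_d$,
\begin{align}
\langle(\ell^d+u/n)^n\rangle_j&=\exp\tilde u(j/N)+o(1),\label{approxone}\\
\langle v\,(\ell^d+u/n)^{n-1}\rangle_j&=\tilde v(j/N)\exp\tilde u(j/N)+o(1).\label{approxtwo}
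\end{align}
\end{lemma}

\begin{proof}
Write $(t)_i=t(t-1)\cdots(t-i+1)$. For a monomial $x^\beta=x_0^{\beta_0}\cdots x_m^{\beta_m}$ of degree $h\le N$ we have
\[\langle x^\beta\ell^{N-h}\rangle_j=\frac{(N-|j|)_{\beta_0}(j_1)_{\beta_1}\cdots(j_m)_{\beta_m}}{(N)_h}.\]
It follows that $\langle u^i\ell^{N-di}\rangle_j=\tilde u(j/N)^i+O(1/N)$ for each fixed $i$, uniformly in $j$ and for bounded $u$. Now
\[\langle(\ell^d+u/n)^n\rangle_j=\sum_{i=0}^n\binom nin^{-i}\langle u^i\ell^{N-di}\rangle_j.\]
The $i$th term is at most $\|u\|^i/i!$ in absolute value, and $\binom nin^{-i}\to1/i!$. This gives \eqref{approxone}. The error term there is holomorphic in $u$, so by Cauchy's estimates we may differentiate in the direction $v$, and we obtain \eqref{approxtwo}.
\end{proof}

\subsection{Vanishing sums of exponentials}
We need the following interpolation theorem, which for $m=1$ is Hermite interpolation.

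\begin{theorem}[Alexander--Hirschowitz \cite{ah}]\label{ah}
For given $m$ and $\nu$ there is a $D_0$ such that, for every $D\ge D_0$ and every generic union $Z\subset\PP^m$ of fat points of multiplicity at most $\nu$, the restriction map $H^0(\PP^m,\mathcal O(D))\to H^0(Z,\mathcal O_Z(D))$ is injective or surjective.
\end{theorem}

A fat point of multiplicity $d+1$ has length $\binom{d+m}m$. So for $D$ large and
\[r=r(D)=\left\lceil\binom{D+m}m\Big/\binom{d+m}m\right\rceil\]
there are points $\lambda_1,\ldots,\lambda_r\in(\CC^*)^m$ such that no nonzero polynomial of degree at most $D$ has multiplicity at least $d+1$ at all of them. Fix such a $D$ and an odd positive integer $Q$, and put
\[b=QD,\qquad I=\{l\in\ZZ_{\ge0}^m:|l|\le b-1\},\qquad k=r(Q^m+1).\]

\begin{proposition}\label{gauss}
There are $U_1,\ldots,U_k\in\calp$ such that
\begin{enumerate}[(i)]
\item $\sum_{i=1}^k\exp U_i(l)=0$ for all $l\in\ZZ^m$;
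\item for every $\theta\in[0,1]^m$ the linear map
\[L_\theta:\calp^k\to\CC^I,\qquad L_\theta(V_1,\ldots,V_k)=\Bigl(\sum_{i=1}^kV_i(l+\theta)\exp U_i(l+\theta)\Bigr)_{l\in I}\]
is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\be(t)=\exp(2\pi\sqrt{-1}\,t)$, and expand the function $\be(l\cdot l/Q)$ on $(\ZZ/Q)^m$ in characters:
\[\be(l\cdot l/Q)=\sum_{\kappa\in\{0,\ldots,Q-1\}^m}g_\kappa\,\be(\kappa\cdot l/Q).\]
The coefficients are normalised quadratic Gauss sums. Since $Q$ is odd they all have absolute value $Q^{-m/2}$, and in particular none is zero. For $1\le s\le r$ choose a linear form $w_s$ with $\exp w_s(Ql)=\lambda_s^l$ for $l\in\ZZ^m$. We choose the $U_i$ so that the functions $\exp U_i(y)$ are
\begin{equation}\label{exponentials}
g_\kappa\,\be(\kappa\cdot y/Q)\exp w_s(y)\qquad\text{and}\qquad-\be(y\cdot y/Q)\exp w_s(y),
\end{equation}
for all $s$ and $\kappa$. They lie in $\calp$ because $d\ge2$, and (i) holds.

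For (ii) we use only the functions of the first kind in \eqref{exponentials}. Translation by $\theta$ multiplies each of these by a nonzero constant, and it preserves $\calp$. Hence the image of $L_\theta$ contains the restriction to $I$ of
\[\phi(l)\,V(l)\exp w_s(l)\]
for every $s$, every $V\in\calp$ and every function $\phi$ on $(\ZZ/Q)^m$. Suppose that $(\gamma_l)_{l\in I}$ annihilates the image. Fix $l_0\in\{0,\ldots,Q-1\}^m$, and consider the polynomial
\[H(y)=\sum_{l':\ l_0+Ql'\in I}\gamma_{l_0+Ql'}\,y^{l'},\]
which has degree at most $D$. Taking $\phi$ to be the indicator function of the class of $l_0$, we find that
\[\bigl(V(y_1\partial_1,\ldots,y_m\partial_m)H\bigr)(\lambda_s)=0\qquad\text{for all } V\in\calp \text{ and } 1\le s\le r.\]
The coordinates of $\lambda_s$ are nonzero, so $H$ has multiplicity at least $d+1$ at every $\lambda_s$. Therefore $H=0$. As $l_0$ was arbitrary, all the $\gamma_l$ vanish.
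\end{proof}

\section{Proof of Theorem \ref{mainthree}}\label{sec:proofthree}

We keep $D,Q,b,I,k$ and the $U_i$ fixed while $n\to\infty$. Put
\[a=\lfloor N/b\rfloor+1,\qquad\text{so that } N/a<b\ \text{ and }\ N/a\to b.\]
For $\rho\in\{0,\ldots,a-1\}^m$, the exponents $j$ with $|j|\le N$ and $j\equiv\rho \bmod a$ are the $j=\rho+al$ with $l$ in
\[I_\rho=\{l\in\ZZ^m_{\ge0}:|\rho|+a|l|\le N\}\subseteq I.\]
When $n$ is large $I_0=I$. Define $\bu^0=(u_1^0,\ldots,u_k^0)\in(S_d)^k$ by $\tilde u_i^0(y)=U_i(by)$.

\subsection{An exact vanishing sum}
Consider the holomorphic maps $(S_d)^k\to\CC^I$ given by
\[\Phi_n(\bu)=\Bigl(\sum_{i=1}^k\langle(\ell^d+u_i/n)^n\rangle_{al}\Bigr)_{l\in I},\qquad\Phi(\bu)=\Bigl(\sum_{i=1}^k\exp\tilde u_i(l/b)\Bigr)_{l\in I}.\]
By \eqref{approxone}, $\Phi_n\to\Phi$ locally uniformly. By Proposition \ref{gauss} with $\theta=0$, the map $\Phi$ vanishes at $\bu^0$ and is a submersion there. Restrict these maps to an affine subspace through $\bu^0$ on which $\Phi$ is a local isomorphism. The convergence also holds for first derivatives, so the inverse function theorem provides, for large $n$, points $\bu^{(n)}\to\bu^0$ with $\Phi_n(\bu^{(n)})=0$.

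Put $q_i=\ell^d+u_i^{(n)}/n$. The equation $\Phi_n(\bu^{(n)})=0$ says that $\pi_0(q_1^n+\ldots+q_k^n)=0$, that is,
\[\sum_{i=1}^k\sum_{\omega\in\mu_a^m}q_i(\omega z)^n=0.\]
This is a vanishing sum $\bq$ of length $ka^m$.

\subsection{Its tangent span}
By \eqref{isotypic} we have $T(\bq)=S_N$ as soon as each of the linear maps
\[\Lambda_{n,\rho}:(S_d)^k\to\CC^{I_\rho},\qquad(v_1,\ldots,v_k)\mapsto\Bigl(\sum_{i=1}^k\langle v_iq_i^{n-1}\rangle_{\rho+al}\Bigr)_{l\in I_\rho}\]
is surjective. Suppose that for infinitely many $n$ this fails for some $\rho=\rho(n)$. Passing to a subsequence, we may assume that $I_\rho$ is a fixed subset $I'$ of $I$ and that $\rho/a\to\theta\in[0,1]^m$. Then $(\rho+al)/N\to(l+\theta)/b$ for $l\in I'$. Identify $v_i\in S_d$ with $V_i\in\calp$ by $\tilde v_i(y)=V_i(by)$. By \eqref{approxtwo} the maps $\Lambda_{n,\rho}$ converge to the composition of $L_\theta$ with the projection $\CC^I\to\CC^{I'}$. This is surjective by Proposition \ref{gauss}(ii), and surjectivity is an open condition, so we have a contradiction.

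Thus $T(\bq)=S_N$ for all large $n$, and Proposition \ref{criterion} gives $\rmax(m,d,n)\le ka^m$. Since $a\sim N/(QD)$ and $\binom{N+m}m\sim N^m/m!$, we conclude that
\[\limsup_{n\to\infty}\frac{\rmax(m,d,n)}{\binom{dn+m}m}\le\left(1+Q^{-m}\right)\frac{m!\,r(D)}{D^m}.\]
As $D$ and $Q$ tend to infinity the right hand side tends to $1/\binom{d+m}m$. Together with \eqref{count} this proves Theorem \ref{mainthree}. \qed

\begin{thebibliography}{99}

\bibitem{ah} J.~Alexander and A.~Hirschowitz. An asymptotic vanishing theorem for generic unions of multiple points. \emph{Invent. Math.}, 140:303--325, 2000.

\bibitem{bhp} R.~C. Baker, G.~Harman and J.~Pintz. The difference between consecutive primes, II. \emph{Proc. London Math. Soc.}, 83:532--562, 2001.

\bibitem{bt} G.~Blekherman and Z.~Teitler. On maximum, typical and generic ranks. \emph{Math. Ann.}, 362:1021--1031, 2015.

\bibitem{fos} R.~Fr\"oberg, G.~Ottaviani and B.~Shapiro. On the Waring problem for polynomial rings. \emph{Proc. Natl. Acad. Sci. USA}, 109:5600--5602, 2012.

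\bibitem{gh} G.~G. Gundersen and W.~K. Hayman. The strength of Cartan's version of Nevanlinna theory. \emph{Bull. London Math. Soc.}, 36:433--454, 2004.

\bibitem{hayman} W.~K. Hayman. \emph{Research Problems in Function Theory}. Athlone Press, London, 1967.

\bibitem{hayman2} W.~K. Hayman. Warings Problem f\"ur analytische Funktionen. \emph{Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber.}, 1984:1--13, 1985.

\bibitem{kim} D.-I. Kim. Waring's problem for linear polynomials and Laurent polynomials. \emph{Rocky Mountain J. Math.}, 35:1533--1553, 2005.

\bibitem{lors} S.~Lundqvist, A.~Oneto, B.~Reznick and B.~Shapiro. On generic and maximal $k$-ranks of binary forms. \emph{J. Pure Appl. Algebra}, 223:2062--2079, 2019.

\bibitem{nagura} J.~Nagura. On the interval containing at least one prime number. \emph{Proc. Japan Acad.}, 28:177--181, 1952.

\bibitem{ns} D.~J. Newman and M.~Slater. Waring's problem for the ring of polynomials. \emph{J. Number Theory}, 11:477--487, 1979.

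\bibitem{rez1} B.~Reznick. Patterns of dependence among powers of polynomials. In \emph{Algorithmic and Quantitative Real Algebraic Geometry}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 60, pages 101--121. Amer. Math. Soc., 2003.

\bibitem{rez2} B.~Reznick. Linearly dependent powers of binary quadratic forms. \emph{Pacific J. Math.}, 303:729--755, 2019.

\end{thebibliography}

\end{document}
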